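\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\str}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fff}{\mathscr{F}}
\newcommand{\fll}{\mathscr{L}}
\newcommand{\fee}{\mathscr{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
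\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Highest weight criteria for perverse monodromic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perverse sheaves with fixed monodromy on a stratified complex variety with an action of a torus $T$. For strata of the form $\A^n\times T/T_\alpha$, we give a condition on the stabilizers $T_\alpha$ which is necessary and sufficient for this category to be highest weight. For a much larger class of strata, we show that the category is highest weight as soon as its global dimension is finite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $T$ be a complex torus acting on a variety $X=\bigsqcup_{\alpha\in\str}X_\alpha$ with $T$-stable strata, and let $\bk$ be an algebraically closed field of characteristic $\ell\geq0$. A point $t$ of the dual torus $T^\vee_\bk$ is a character of the lattice $X_*(T)$. It defines the category $\mathrm P_\str(X,\bk)_{[\underline t]}$ of perverse sheaves on which the monodromy action of $X_*(T)$ is given by $t$. Gouttard \cite{Go} proved that this is a highest weight category when $\bk=\overline{\mathbb F}_\ell$ and each stratum is of the form $\A^n\times T$, so that the action is free.

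We remove the freeness hypothesis and obtain an exact criterion. Suppose that $X_\alpha\cong\A^{n_\alpha}\times T/T_\alpha$, where the $T_\alpha$ are arbitrary closed subgroups and $T$ acts on the second factor. Call $\alpha$ \emph{relevant} if $t$ is trivial on $X_*(T_\alpha^\circ)$. We prove (corollary \ref{cor cells}) that \emph{$\mathrm P_\str(X,\bk)_{[\underline t]}$ is a highest weight category if and only if, for every relevant $\alpha$,}
\begin{enumerate}
\item \emph{the order of $T_\alpha/T_\alpha^\circ$ is invertible in $\bk$, and}
\item \emph{$\dim T_\beta=\dim T_\alpha$ whenever $X_\alpha\subseteq\overline{X_\beta}$.}
\end{enumerate}
\emph{In all other cases the category has infinite global dimension}, so no choice of order makes it highest weight. Gouttard's theorem is the case $T_\alpha=\{1\}$. Theorem \ref{thm criterion} proves the criterion under weaker, homotopical hypotheses on the strata.

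The criterion rests on a result in which the shape of the strata is not prescribed (theorem \ref{thm dichotomy}). Suppose that each inclusion $X_\alpha\hookrightarrow X$ is affine, that $\pi_1(T)\to\pi_1(X_\alpha)$ has finite cokernel, and that $\pi_1(X_\alpha)$ acts trivially on $\pi_2(X_\alpha)\otimes\bk$. The last condition is automatic when the cokernel is trivial. Then \emph{$\mathrm P_\str(X,\bk)_{[\underline t]}$ has finite global dimension if and only if it is highest weight for the closure order}. In particular its global dimension is either infinite or at most $2\dim X$. As far as we know this is new even for $T=\{1\}$, where it applies to all stratifications by simply connected, affinely embedded strata.

\subsection{Motivation}
Highest weight structures on perverse sheaves go back to Mirollo--Vilonen \cite{MV}, Parshall--Scott \cite{PS} and Beilinson--Ginzburg--Soergel \cite{BGS}. These works give sufficient conditions, which include the vanishing of $\pi_1$ and $\mathbf H^2$ of the strata. The theorem of \cite{Go} is a monodromic version of \cite{BGS}, modelled on the basic affine space $G/U$. Monodromic sheaves on $G/U$ have since been studied with more general coefficients, for instance by Taylor \cite{Ta} and Sandvik \cite{Sa}, and we do not regard our weaker assumption on $\bk$ as a significant novelty.

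Necessary conditions are less well understood. Building on Bodzenta--Bondal \cite{BB}, Cipriani--Woolf \cite{CW2} recently characterized, for contractible strata and general perversities, the categories of perverse sheaves that are both highest weight and \emph{faithful}, meaning that their derived category is the constructible one. Wiggins \cite{Wi} gives an abstract criterion in terms of $\Ext^2$ groups in Serre subcategories, and points out that it is hard to check for equivariant perverse sheaves. Joshua \cite{Jo} shows that equivariant perverse sheaves for actions with finitely many orbits share several features of highest weight categories.

Our results need neither faithfulness nor vanishing of the equivariant $\mathbf H^2$ of the strata. This matters for torus actions, since a stabilizer of positive dimension always contributes to that group. Such stabilizers appear as soon as one passes from $G/U$ to its affine closure, or fixes the monodromy on both sides of $G/U$; see \S\ref{ss examples}.

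\subsection{Monodromy}
Section \ref{s monodromy} recalls Verdier's monodromy \cite{Ve1}. As in \cite{Ta}, we define it using the universal cover of $T$. We then describe the monodromic category of one stratum. The Lusztig--Yun derived category \cite{LY}, which is the main tool of \cite{Go}, is not used.

\subsection{Hochschild homology}
Section \ref{s algebra} is algebraic. We consider an algebra whose standard modules have only scalar endomorphisms and satisfy $\Ext^2(\Delta_i,\nabla_j)=0$ for $i\neq j$. We show that its first Hochschild homology group is the only obstruction to quasi-heredity. The use of traces to detect infinite global dimension is due to Lenzing \cite{Le}; see also \cite{ILP}.

\subsection{Extensions}
In section \ref{s extensions} we measure the failure of the monodromic category to be closed under extensions. This allows us to adapt the $\Ext^2$ argument of \cite[\S3.3]{BGS} while staying in the ordinary constructible derived category.

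\subsection{Highest weight structure}
Section \ref{s hw} contains the two theorems. The necessity of the condition on stabilizers comes from deforming the monodromy to first order: in a highest weight category, a deformation that exists on a standard object also exists on the strata of its composition factors.

\subsection{Further questions}
We do not know whether the hypothesis on the action of $\pi_1$ on $\pi_2$ can be dropped from theorem \ref{thm dichotomy}. Example \ref{ex Hirzebruch} shows that, in the generality of that theorem, no criterion can depend only on the homotopy types of the strata and the closure order.

\section{The monodromic category}\label{s monodromy}

\subsection{Preliminaries}
Varieties are separated and carry the classical topology. Local systems have finite rank, and sheaf functors are derived. We write $Y=X_*(T)=\pi_1(T)$ and fix $t\in T^\vee_\bk=\Hom(Y,\bk^\times)$.

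The strata $X_\alpha$ are finitely many smooth, connected, locally closed, $T$-stable subvarieties, and their closures are unions of strata. We write $d_\alpha=\dim X_\alpha$ and $j_\alpha:X_\alpha\hookrightarrow X$, and we set $\alpha\leq\beta$ if $X_\alpha\subseteq\overline{X_\beta}$. As usual, $j_{\alpha*}$ is required to send local systems to $\str$-constructible complexes. This holds for Whitney stratifications and for the stratifications of \cite{Go}. Let $\cP\subseteq D^b_\str(X,\bk)$ be the category of perverse sheaves. Then $\Ext^1_\cP(M,N)=\Hom(M,N[1])$, and this space is finite-dimensional.

\subsection{Definition}
Let $\mathfrak t=Y\otimes\C$, and let $q:\mathfrak t\to T$, $\nu\otimes z\mapsto\nu(e^{2i\pi z})$, be the universal cover. Let $a:T\times X\to X$ be the action, put $\tilde a=a\circ(q\times\id)$, and let $p:\mathfrak t\times X\to X$ be the projection.

By \cite[Proposition 2.7.8]{KS}, the functor $p^*$ is fully faithful, and its essential image consists of the complexes whose cohomology sheaves are locally constant on the fibers of $p$. Hence each $\fff\in D^b_\str(X,\bk)$ admits a unique isomorphism $\iota_\fff:p^*\fff\to\tilde a^*\fff$ that is the identity on $\{0\}\times X$, and $\iota_\fff$ is natural in $\fff$. For $\nu\in Y$, the \emph{monodromy} $\varphi^\nu_\fff$ is the restriction of $\iota_\fff$ to $\{\nu\}\times X$. If $\tau_\nu$ denotes translation by $\nu$, uniqueness gives
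\begin{equation}\label{eq translation}
\tau_\nu^*\iota_\fff=\iota_\fff\circ p^*\varphi_\fff^\nu .
\end{equation}
Thus $Y$ acts by automorphisms of the identity functor. For $\bk=\overline{\mathbb F}_\ell$ this is the action of \cite{Go}, since the isomorphism denoted $\iota(n)$ there pulls back to $\iota_\fff$ along $v\mapsto q(v/n)$.

By uniqueness again, monodromy commutes with equivariant pullbacks and with morphisms of tori. It also commutes with $j_!$, $j_*$ and $j_{!*}$ for the inclusion $j$ of a locally closed union of strata, because an endomorphism of such an extension is determined by its restriction along $j$.

\subsection{Monodromic categories}
Let $\cC=\cC(X)=\mathrm P_\str(X,\bk)_{[\underline t]}$ be the full subcategory of those $M\in\cP$ with $\varphi_M^\nu=t(\nu)\id$ for all $\nu\in Y$. It is closed under direct sums and subquotients, so it is an abelian category of finite length.

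\begin{lem}\label{lem theta}
Let $\fll_t$ be the rank one local system on $T$ defined by $t$. For $M\in\cC$ there is an isomorphism $\theta_M:\fll_t\boxtimes M\to a^*M$, natural in $M$.
\end{lem}

\begin{proof}
The pullbacks of the two objects along the covering $q\times\id$ are $p^*M$ and $\tilde a^*M$. Equation \eqref{eq translation} reads $\tau_\nu^*\iota_M=t(\nu)\iota_M$, which says that $\iota_M$ respects the descent data. Both objects are perverse up to the same shift, and morphisms of perverse sheaves form a sheaf \cite[Corollaire 2.1.23]{BBD}. So $\iota_M$ descends uniquely, and naturality can be checked on the covering.
\end{proof}

\subsection{Local systems on a stratum}
Choose $x_\alpha\in X_\alpha$ and put $\Pi_\alpha=\pi_1(X_\alpha,x_\alpha)$. The orbit map $o_\alpha:T\to X_\alpha$ induces $\rho_\alpha:Y\to\Pi_\alpha$. Each $\nu\in Y$ defines a self-homotopy of the identity of $X_\alpha$. Therefore $Z_\alpha=\rho_\alpha(Y)$ is central in $\Pi_\alpha$ and acts trivially on $\pi_2(X_\alpha)$. We set
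\[
N_\alpha=\ker\rho_\alpha,\qquad \Gamma_\alpha=\Pi_\alpha/Z_\alpha .
\]
The following assumption is in force in the rest of the paper.

\begin{assump}\label{assump}
For each $\alpha$, the morphism $j_\alpha$ is affine, the group $\Gamma_\alpha$ is finite, and $\Pi_\alpha$ acts trivially on $\pi_2(X_\alpha)\otimes\bk$.
\end{assump}

\begin{defn}
We call $\alpha$ \emph{relevant} if $t$ is trivial on $N_\alpha$. We call $(X,t)$ \emph{tame} if $|\Gamma_\alpha|$ is invertible in $\bk$ for each relevant $\alpha$.
\end{defn}

For a local system on $X_\alpha$, the isomorphism $\iota$ is parallel transport, so $\varphi^\nu$ is the action of $\rho_\alpha(\nu)$. Hence $\cC(X_\alpha)$ is the category of finite-dimensional modules over
\[
B_\alpha=\bk[\Pi_\alpha]/\langle\rho_\alpha(\nu)-t(\nu)\mid\nu\in Y\rangle .
\]
This algebra is zero unless $\alpha$ is relevant. If $\alpha$ is relevant, then $t$ is a character of $Z_\alpha$ and $B_\alpha$ is a twisted group algebra of $\Gamma_\alpha$. By Maschke's theorem it is semisimple when $|\Gamma_\alpha|$ is invertible in $\bk$. Let $s_\alpha$ be the number of its simple modules.

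\begin{lem}\label{lem traces}
We have $\dim B_\alpha/[B_\alpha,B_\alpha]\geq s_\alpha$. The inequality is strict if $\alpha$ is relevant and $\ell$ divides $|\Gamma_\alpha|$.
\end{lem}

\begin{proof}
The characters of the simple modules are $s_\alpha$ linearly independent traces on $B_\alpha$, and they vanish on nilpotent elements. For $\alpha$ relevant, put $\tau(g)=t(g)$ if $g\in Z_\alpha$ and $\tau(g)=0$ if $g\in\Pi_\alpha\setminus Z_\alpha$. Since $Z_\alpha$ is central, this defines a trace on $B_\alpha$. Suppose that $g\in\Pi_\alpha$ has order $\ell$ in $\Gamma_\alpha$. Some scalar multiple $u\in B_\alpha$ of $g$ satisfies $u^\ell=1$. Then $1-u$ is nilpotent and $\tau(1-u)=1$, so $\tau$ is not a linear combination of characters.
\end{proof}

\begin{lem}\label{lem cohomology}
Assume that $|\Gamma_\alpha|$ is invertible in $\bk$. Let $\fee$ be the local system on $X_\alpha$ attached to a representation $E$ of $\Gamma_\alpha$.
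\begin{enumerate}
\item If $E^{\Gamma_\alpha}=0$, then $\mathbf H^2(X_\alpha,\fee)=0$.
\item If $N_\alpha=0$ and $\pi_2(X_\alpha)\otimes\bk=0$, then $o_\alpha^*:\mathbf H^2(X_\alpha,\fee)\to\mathbf H^2(T,o_\alpha^*\fee)$ is injective.
\item Any homomorphism $\psi:Y\to(\bk,+)$ vanishing on $N_\alpha$ equals $\phi\circ\rho_\alpha$ for some homomorphism $\phi:\Pi_\alpha\to(\bk,+)$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectral sequence of the universal cover and the Hurewicz theorem give an exact sequence
\[
0\to\mathbf H^2(\Pi_\alpha,E)\to\mathbf H^2(X_\alpha,\fee)\to\Hom_{\Pi_\alpha}(\pi_2(X_\alpha)\otimes\bk,E).
\]
Its last term vanishes in (2), and also in (1) by assumption \ref{assump}. As $Z_\alpha$ is central of invertible index, restriction gives isomorphisms
\[
\mathbf H^i(\Pi_\alpha,E)\xrightarrow{\ \sim\ }\mathbf H^i(Z_\alpha,E)^{\Gamma_\alpha}=\mathbf H^i(Z_\alpha,\bk)\otimes E^{\Gamma_\alpha}.
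\]
Taking $i=2$ proves (1). It also proves (2), because $T$ is then a classifying space for $Z_\alpha$. Taking $i=1$ and $E=\bk$ proves (3).
\end{proof}

\section{Hochschild homology and quasi-hereditary algebras}\label{s algebra}

\subsection{Preliminaries}
In this section $A$ is a basic finite-dimensional $\bk$-algebra, with a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ and corresponding characters $\chi_i:A\to\bk$. We denote by $(C_\bullet(A),b)$ the Hochschild complex, so that $C_i(A)=A^{\otimes(i+1)}$ and $\HH_0(A)=A/[A,A]$.

We use the following theorem of Keller \cite[\S2.5]{Ke}, due to Lenzing \cite{Le} in degree zero. (Connes' exact sequence translates between its cyclic and Hochschild forms.)

\begin{thm}\label{thm Keller}
If $A$ has finite global dimension, then $\dim\HH_0(A)=n$ and $\HH_i(A)=0$ for $i>0$.
\end{thm}

Put $A_i=A/A(e_{i+1}+\dots+e_n)A$ and
\[
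\Delta_i=A_ie_i,\qquad\Delta_i^\circ=e_iA_i,\qquad\nabla_i=(\Delta_i^\circ)^* .
\]
Then $\Delta_i$ and $\nabla_i$ are the projective cover and the injective hull of $\chi_i$ among modules with composition factors in $\{\chi_1,\dots,\chi_i\}$. The algebra is \emph{quasi-hereditary} for this order if, for all $i$, we have $e_iA_ie_i=\bk$ and the multiplication $\Delta_i\otimes\Delta_i^\circ\to A_i$ is injective. In that case $A$ has finite global dimension and $\Ext^r_A(\Delta_i,\nabla_j)=0$ for all $r>0$ and all $i,j$; see \cite{CPS,DR}.

\subsection{The ideal generated by an idempotent}
Let $e=e_n$ and assume that $eAe=\bk e$. Set
\[
J=AeA,\qquad A'=A/J,\qquad\widetilde J=Ae\otimes eA,\qquad K=\ker(m:\widetilde J\to J),
\]
where $m$ is the multiplication. Since $m$ is injective on $e\widetilde J$ and on $\widetilde Je$, we have $eK=Ke=0$. Thus $K$ is an $A'$-bimodule.

\begin{lem}\label{lem surjective}
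The map $\HH_1(A)\to\HH_1(A')$ is surjective.
\end{lem}

\begin{proof}
Let $C_\bullet(A,J)$ be the kernel of $C_\bullet(A)\to C_\bullet(A')$. Its homology in degree zero is $J/[A,J]$. For $x\in Ae$ and $y\in eA$ we have $xy\equiv yx\in\bk e$ modulo $[A,J]$, so this space is spanned by $e$. Since $\chi_n(e)=1$, we have $e\notin[A,A]$. Hence $J/[A,J]\to\HH_0(A)$ is injective, and the long exact sequence gives the claim.
\end{proof}

\begin{lem}\label{lem commutators}
If $\HH_1(A)=0$ and $\HH_2(A')=0$, then $K=[A,K]$.
\end{lem}

\begin{proof}
By the long exact sequence, $C_\bullet(A,J)$ has no homology in degree one. We define a linear map
\[
\Phi:C_1(A,J)=J\otimes A+A\otimes J\longrightarrow\widetilde J/[A,K]
\]
by $\Phi(x\otimes a)=\tilde xa-a\tilde x$ and $\Phi(a\otimes x)=a\tilde x-\tilde xa$. Here $a\in A$, $x\in J$, and $\tilde x\in\widetilde J$ is a lift of $x$. A change of lift changes these expressions by an element of $[A,K]$. From $eAe=\bk e$ we get $u\cdot m(v)=m(u)\cdot v$ for all $u,v\in\widetilde J$, so the two formulas agree on $J\otimes J$. Thus $\Phi$ is well defined.

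The space $C_2(A,J)$ is spanned by tensors $a_0\otimes a_1\otimes a_2$ with one entry in $J$. After replacing that entry by a lift, we find
\[
\Phi b(a_0\otimes a_1\otimes a_2)=[a_0a_1,a_2]-[a_0,a_1a_2]+[a_2a_0,a_1]=0 .
\]
So $\Phi$ vanishes on the boundaries, and therefore on all the cycles, of $C_1(A,J)$.

Now let $z=\sum x_r\otimes y_r\in K$, with $x_r\in Ae$ and $y_r\in eA$. Since $\sum x_ry_r=0$, the element $\sum y_rx_r$ lies in $\bk e\cap[A,A]=0$. Thus $z$, viewed in $C_1(A,J)$, is a cycle. Using the lifts $\tilde x_r=x_r\otimes e$, we obtain
\[
0=\Phi(z)=\sum x_r\otimes y_r-\Big(\sum y_rx_r\Big)\otimes e=z\quad\text{in }\widetilde J/[A,K].\qedhere
\]
\end{proof}

\begin{lem}\label{lem Tor}
If $A'$ is quasi-hereditary, then for $i,j<n$ we have
\[
\Ext^2_A(\Delta_i,\nabla_j)^*\cong\Delta_j^\circ\otimes_{A'}K\otimes_{A'}\Delta_i .
\]
\end{lem}

\begin{proof}
The left-hand side is $\Tor_2^A(\Delta_j^\circ,\Delta_i)$, and
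\[
\Delta_j^\circ\otimes^L_A\Delta_i\cong\Delta_j^\circ\otimes^L_{A'}Q\otimes^L_{A'}\Delta_i,\qquad\text{where }Q=A'\otimes_A^LA' .
\]
We have $H_0(Q)=A'$ and $H_1(Q)=J/J^2=0$. The left $A$-module $\widetilde J$ is projective and $A'\otimes_A\widetilde J=0$. Hence $H_2(Q)\cong\Tor_1^A(A',J)\cong K$ as bimodules. Finally $\Tor_r^{A'}(\Delta_j^\circ,\Delta_i)=0$ for $r>0$, since $A'$ is quasi-hereditary. The formula now follows from the truncation triangle for $Q\to H_0(Q)$.
\end{proof}

\subsection{A criterion for quasi-heredity}

\begin{prop}\label{prop algebra}
Assume that $e_iA_ie_i=\bk$ for all $i$, that $\Ext^2_A(\Delta_i,\nabla_j)=0$ for all $i\neq j$, and that $\HH_1(A)=0$. Then $A$ is quasi-hereditary for the given order.
\end{prop}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. We first check that $A'$ satisfies the hypotheses. Since $J$ is generated by an idempotent, $A'$-modules are closed under extensions among $A$-modules. Let $0\to\Omega\to P'\to M\to0$ be an exact sequence of $A'$-modules with $P'$ projective, and let $N$ be an $A'$-module. Then $\Ext^1_A(P',N)=0$, so
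\[
\Ext^2_{A'}(M,N)=\Ext^1_A(\Omega,N)\hookrightarrow\Ext^2_A(M,N).
\]
Together with lemma \ref{lem surjective}, this gives the hypotheses for $A'$. So $A'$ is quasi-hereditary, and $\HH_2(A')=0$ by theorem \ref{thm Keller}.

It remains to show that $K=0$. If not, $K$ has a simple quotient bimodule. This gives a nonzero linear form $\kappa$ on $K$ and indices $i,j<n$ such that $\kappa(aza')=\chi_j(a)\kappa(z)\chi_i(a')$. The modules $\Delta_j^\circ$ and $\Delta_i$ surject onto $\chi_j$ and $\chi_i$, so lemma \ref{lem Tor} shows that $\Ext^2_A(\Delta_i,\nabla_j)\neq0$. Hence $i=j$. But then $\kappa$ vanishes on $[A,K]$, which contradicts lemma \ref{lem commutators}.
\end{proof}

\section{Extensions of perverse monodromic sheaves}\label{s extensions}

\subsection{Standard, costandard and simple objects}
Let $\Lambda$ be the finite set of pairs $\lambda=(\alpha,\fll)$, where $\fll$ is a simple $B_\alpha$-module up to isomorphism, viewed as a local system on $X_\alpha$. We order $\Lambda$ by declaring $(\alpha,\fll)<(\beta,\fll')$ if $\alpha<\beta$. Since $j_\alpha$ is affine, the functors $j_{\alpha!}$ and $j_{\alpha*}$ are $t$-exact \cite[Corollaire 4.1.3]{BBD}. We thus have objects
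\[
\Delta_\lambda=j_{\alpha!}\fll[d_\alpha]\ \twoheadrightarrow\ \IC_\lambda=j_{\alpha!*}\fll[d_\alpha]\ \hookrightarrow\ \nabla_\lambda=j_{\alpha*}\fll[d_\alpha]
\]
of $\cC$. The $\IC_\lambda$ are the simple objects of $\cC$.

\subsection{Projective objects}
In this subsection we number the strata $X_1,X_2,\dots$ so that each $X_1\cup\dots\cup X_r$ is closed. Let $\cC_r\subseteq\cC$ consist of the objects supported on this union. The next lemma is a variant of results of \cite{CW1,Wi}.

\begin{lem}\label{lem projectives}
The category $\cC$ is equivalent to the category of finite-dimensional modules over a basic finite-dimensional algebra $A$.
\end{lem}

\begin{proof}
For $M\in\cC_r$, the cokernel of $j_{r!}j_r^*M\to M$ lies in $\cC_{r-1}$. The source of this map is a quotient of a direct sum of copies of $j_{r!}(B_r[d_r])$. By induction on $r$, the Loewy lengths of the objects of $\cC$ are bounded.

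For $i\geq1$ and $L$ simple, $\Hom(\rad^iM/\rad^{i+1}M,L)$ embeds in $\Ext^1_\cC(M/\rad^iM,L)$. There are finitely many simple objects, and the $\Ext^1$ spaces between them are finite-dimensional. So the objects with top $\IC_\lambda$ have bounded length. Let $P_\lambda$ be one of maximal length. A nonsplit extension of $P_\lambda$ by a simple object would have the same top, so there is none, and $P_\lambda$ is projective. We take $A=\End(\bigoplus_\lambda P_\lambda)^{\mathrm{op}}$.
\end{proof}

\begin{prop}\label{prop tame}
If $\dim\HH_0(A)=|\Lambda|$, then $(X,t)$ is tame.
\end{prop}

\begin{proof}
Let $\varepsilon_r\in A$ be the sum of the primitive idempotents attached to the stratum $X_r$. Then $\cC_r$ is the category of modules over $A^{(r)}=A/\sum_{r'>r}A\varepsilon_{r'}A$.

The exact functor $j_r^*:\cC_r\to\cC(X_r)$ has kernel $\cC_{r-1}$ and a fully faithful left adjoint $j_{r!}$. It is therefore the Serre quotient functor. So $B_r$ is Morita equivalent to $B_r'=\varepsilon_rA^{(r)}\varepsilon_r$, and $j_{r!}$ corresponds to $A^{(r)}\varepsilon_r\otimes_{B'_r}(-)$. As $j_{r!}$ is exact, $A^{(r)}\varepsilon_r$ is a projective right $B_r'$-module. The Hattori--Stallings trace of left multiplication on this module is a linear map
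\[
\tr_r:\HH_0(A)\to\HH_0(B'_r)\cong\HH_0(B_r).
\]

Let $x\in\varepsilon_rA\varepsilon_r$. For $r'<r$ the image of $x$ in $A^{(r')}$ is zero, so $\tr_{r'}(x)=0$. Moreover $x$ kills the second summand of $A^{(r)}\varepsilon_r=B'_r\oplus(1-\varepsilon_r)A^{(r)}\varepsilon_r$, so $\tr_r(x)$ is the class of the image of $x$ in $B_r'$. By triangularity, $\HH_0(A)\to\bigoplus_r\HH_0(B_r)$ is surjective. Since $|\Lambda|=\sum s_r$, none of the inequalities of lemma \ref{lem traces} is strict.
\end{proof}

\subsection{Monodromy of an extension}
Let $M,N\in\cC$, and let $\eta\in\Ext^1_\cP(M,N)$ be the class of $0\to N\to E\to M\to0$. The endomorphism $t(\nu)^{-1}\varphi^\nu_E-\id$ of $E$ factors through a unique morphism $\partial\eta(\nu):M\to N$. The product of two such endomorphisms is zero, so $\partial\eta(\nu)$ is additive in $\nu$. The construction is natural in $M$ and $N$ and compatible with direct sums, hence linear in $\eta$. Since $\partial\eta=0$ exactly when $E\in\cC$, we get a natural exact sequence
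\begin{equation}\label{eq partial}
0\to\Ext^1_\cC(M,N)\to\Ext^1_\cP(M,N)\xrightarrow{\ \partial\ }\Hom_\Z\big(Y,\Hom(M,N)\big).
\end{equation}
In particular, $\partial$ is injective when $M$ is projective in $\cC$.

\begin{lem}\label{lem deformation}
Assume that $(X,t)$ is tame. Let $\lambda=(\alpha,\fll)$, and let $M$ be $\Delta_\lambda$ or $\nabla_\lambda$. For any homomorphism $\psi:Y\to\bk$ vanishing on $N_\alpha$, there is $\epsilon\in\Ext^1_\cP(M,M)$ with $\partial\epsilon=\psi\cdot\id_M$.
\end{lem}

\begin{proof}
Choose $\phi$ as in lemma \ref{lem cohomology}(3), and let $\mathscr U$ be the local system given by $g\mapsto\left(\begin{smallmatrix}1&\phi(g)\\0&1\end{smallmatrix}\right)$. Apply $j_{\alpha!}$ or $j_{\alpha*}$ to the self-extension $(\fll\otimes\mathscr U)[d_\alpha]$ of $\fll[d_\alpha]$.
\end{proof}

\begin{lem}\label{lem Ext2}
Let $0\to\Omega\to P\to M\to0$ be exact in $\cC$ with $P$ projective, and let $\delta:M\to\Omega[1]$ be its class. Let $N\in\cC$. Assume that
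\begin{enumerate}
\item[(a)] $\xi[1]\circ\delta=0$ in $\Hom(M,N[2])$ for all $\xi\in\Ext^1_\cC(\Omega,N)$;
\item[(b)] the map $\partial$ of \eqref{eq partial} is surjective for the pair $(M,N)$.
\end{enumerate}
Then $\Ext^2_\cC(M,N)=0$.
\end{lem}

\begin{proof}
Let $\xi\in\Ext^1_\cC(\Omega,N)=\Ext^2_\cC(M,N)$. By (a), $\xi$ is the restriction of some $\eta\in\Ext^1_\cP(P,N)$. Since $\partial\xi=0$, each $\partial\eta(\nu)$ vanishes on $\Omega$ and so factors through $M$. By (b), we can subtract from $\eta$ a class pulled back from $M$ so as to have $\partial\eta=0$. This does not change the restriction of $\eta$ to $\Omega$. As $P$ is projective, we now have $\eta=0$, and so $\xi=0$.
\end{proof}

\subsection{Vanishing in degree two}

\begin{prop}\label{prop Ext2}
Assume that $(X,t)$ is tame. Let $\lambda=(\alpha,\fll)$ and $\mu=(\beta,\fll')$.
\begin{enumerate}
\item If $\lambda\neq\mu$, then $\Ext^2_\cC(\Delta_\lambda,\nabla_\mu)=0$.
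\item If $N_\alpha=0$ and $\pi_2(X_\alpha)\otimes\bk=0$, then $\Ext^2_\cC(\Delta_\lambda,\nabla_\lambda)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By adjunction, $\Hom(\Delta_\lambda,\nabla_\mu[i])$ is zero if $\alpha\neq\beta$. If $\alpha=\beta$, restriction to $X_\alpha$ identifies it with $\mathbf H^i(X_\alpha,\fee)$, where $\fee=\fll^\vee\otimes\fll'$ comes from a representation of $\Gamma_\alpha$.

In case (1) this space vanishes for $i=0$ and $i=2$, by Schur's lemma and lemma \ref{lem cohomology}(1). So lemma \ref{lem Ext2} applies.

In case (2) we check the two conditions of lemma \ref{lem Ext2}. The space $\Hom(\Delta_\lambda,\nabla_\lambda)$ is spanned by the canonical morphism. Composing it with the classes of lemma \ref{lem deformation} proves (b).

For (a), put $c=\xi[1]\circ\delta$. Both $\xi$ and $\delta$ are connecting morphisms of short exact sequences in $\cC$. The functors $a^*$ and $\fll_t\boxtimes(-)$ are $t$-exact up to the same shift, and the natural isomorphism $\theta$ of lemma \ref{lem theta} identifies the two images of any such sequence. It therefore identifies the connecting morphisms, and so identifies $a^*c$ with $\id_{\fll_t}\boxtimes c$. Restricting to $T\times\{x_\alpha\}$, we see that $o_\alpha^*j_\alpha^*c$ is identified with $\id_{\fll_t}\otimes c_{x_\alpha}$. The stalk $c_{x_\alpha}$ is a morphism between vector spaces placed in different degrees, so it is zero. Lemma \ref{lem cohomology}(2) now gives $c=0$.
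\end{proof}

\section{Highest weight structure}\label{s hw}

\subsection{Highest weight categories}
We use the axioms of \cite[\S3.2]{BGS} and \cite[\S7]{Ri}, as in \cite{Go}. For the finite poset $\Lambda$ and the morphisms $\Delta_\lambda\to\IC_\lambda\to\nabla_\lambda$, they read as follows.
\begin{enumerate}
\item[(H1)] We have $\End(\IC_\lambda)=\bk$. The composition factors of $\ker(\Delta_\lambda\to\IC_\lambda)$ and of $\nabla_\lambda/\IC_\lambda$ have labels smaller than $\lambda$.
\item[(H2)] If $\lambda$ is maximal in a lower set $I\subseteq\Lambda$, then $\Delta_\lambda$ and $\nabla_\lambda$ are the projective cover and the injective hull of $\IC_\lambda$ in the Serre subcategory $\cC_I$ generated by the $\IC_\mu$, $\mu\in I$.
\item[(H3)] We have $\Ext^2_\cC(\Delta_\lambda,\nabla_\mu)=0$ for all $\lambda,\mu$.
\end{enumerate}
Under these axioms the kernel of $P_\lambda\to\Delta_\lambda$ is filtered by objects $\Delta_\mu$ with $\mu>\lambda$, and the global dimension is finite \cite[Theorem 3.2.1 and Corollary 3.2.2]{BGS}.

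\begin{lem}\label{lem axioms}
If $(X,t)$ is tame, then \textup{(H1)} and \textup{(H2)} hold.
\end{lem}

\begin{proof}
Let $\lambda=(\alpha,\fll)$. The objects $\Delta_\lambda$, $\IC_\lambda$ and $\nabla_\lambda$ all have endomorphism ring $\End(\fll)=\bk$. The kernel and cokernel in (H1) are supported on $\overline{X_\alpha}\setminus X_\alpha$, which proves (H1).

In (H2), the objects of $\cC_I$ are supported on a closed union of strata in which $X_\alpha$ is open. For $M\in\cC_I$ we thus have
\[
\Hom(\Delta_\lambda,M)=\Hom(\fll[d_\alpha],j_\alpha^*M),\qquad\Hom(M,\nabla_\lambda)=\Hom(j_\alpha^*M,\fll[d_\alpha]).
\]
These functors of $M$ are exact because $B_\alpha$ is semisimple. So $\Delta_\lambda$ is projective and $\nabla_\lambda$ is injective in $\cC_I$, and both are indecomposable.
\end{proof}

\subsection{Finite global dimension}
Let $d^+$ and $d^-$ be the largest and smallest dimensions of a stratum.

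\begin{thm}\label{thm dichotomy}
Under assumption \ref{assump}, the following conditions on $\cC=\mathrm P_\str(X,\bk)_{[\underline t]}$ are equivalent:
\begin{enumerate}
\item $\cC$ is a highest weight category with weight poset $\Lambda$, standard objects $\Delta_\lambda$ and costandard objects $\nabla_\lambda$;
\item $\cC$ admits some highest weight structure;
\item $\cC$ has finite global dimension;
\item $(X,t)$ is tame and $\HH_1(A)=0$, where $A$ is as in lemma \ref{lem projectives}.
\end{enumerate}
When they hold, the global dimension of $\cC$ is at most $2(d^+-d^-)$.
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear from the above. Theorem \ref{thm Keller} and proposition \ref{prop tame} give (3)$\Rightarrow$(4).

Assume (4), and refine the order on $\Lambda$ to a total order. By lemma \ref{lem axioms}, axioms (H1) and (H2) hold. Hence the modules $\Delta_i$ and $\nabla_i$ of section \ref{s algebra} are the $\Delta_\lambda$ and $\nabla_\lambda$, and $e_iA_ie_i=\End(\Delta_i)^{\mathrm{op}}=\bk$. By propositions \ref{prop Ext2}(1) and \ref{prop algebra}, the algebra $A$ is quasi-hereditary. This gives (H3), and so (1).

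Finally assume (1), and let $\lambda=(\alpha,\fll)$. The standard filtration of $P_\lambda$ and descending induction on $d_\alpha$ show that $\Delta_\lambda$ has projective dimension at most $d^+-d_\alpha$. Then (H1) and ascending induction show that $\IC_\lambda$ has projective dimension at most $(d^+-d^-)+(d_\alpha-d^-)$.
\end{proof}

\subsection{A constraint on composition factors}

\begin{prop}\label{prop obstruction}
Assume that $\cC$ has finite global dimension. Let $\lambda=(\alpha,\fll)$ and $\mu=(\beta,\fll')$, and suppose that $\IC_\lambda$ is a composition factor of $\Delta_\mu$ or of $\nabla_\mu$. Then every homomorphism $\psi:Y\to\bk$ that vanishes on $N_\beta$ vanishes on $N_\alpha$.
\end{prop}

\begin{proof}
All the conditions of theorem \ref{thm dichotomy} hold. Let $M\in\{\Delta_\mu,\nabla_\mu\}$ have $\IC_\lambda$ as a composition factor, and choose a nonzero morphism $f:P_\lambda\to M$, with image $M'$. Pulling back the class of lemma \ref{lem deformation} along $f$, we get $\eta\in\Ext^1_\cP(P_\lambda,M)$ with $\partial\eta=\psi\cdot f$.

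The image of $\eta$ in $\Ext^1_\cP(P_\lambda,M/M')$ is killed by $\partial$, so it is zero. Hence $\eta$ comes from some $\eta'\in\Ext^1_\cP(P_\lambda,M')$, which again satisfies $\partial\eta'=\psi\cdot f$. The top of $M'$ is $\IC_\lambda$. Pushing $\eta'$ along $M'\to\IC_\lambda\to\nabla_\lambda$ gives $\eta''\in\Ext^1_\cP(P_\lambda,\nabla_\lambda)$ with $\partial\eta''=\psi\cdot g$, where $g:P_\lambda\to\nabla_\lambda$ has image $\IC_\lambda$.

The morphism $g$ vanishes on $\Omega=\ker(P_\lambda\to\Delta_\lambda)$, and induces a nonzero $\bar g:\Delta_\lambda\to\nabla_\lambda$. By \eqref{eq partial} and (H3), the restriction of $\eta''$ to $\Omega$ lies in
\[
\Ext^1_\cC(\Omega,\nabla_\lambda)=\Ext^2_\cC(\Delta_\lambda,\nabla_\lambda)=0 .
\]
So $\eta''$ is the pullback of some $\zeta\in\Ext^1_\cP(\Delta_\lambda,\nabla_\lambda)$, and $\partial\zeta=\psi\cdot\bar g$.

On $X_\alpha$, the morphism $\bar g$ is an isomorphism and $\zeta$ is a shifted extension of local systems. If $\nu\in N_\alpha$, then $t(\nu)=1$ and $\nu$ acts trivially on every local system on $X_\alpha$. So $\partial\zeta(\nu)$ vanishes on $X_\alpha$, and $\psi(\nu)=0$.
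\end{proof}

\subsection{The criterion on stabilizers}
Let $S_\alpha$ be the largest subtorus of $T$ acting trivially on $X_\alpha$. We always have $X_*(S_\alpha)\subseteq N_\alpha$. In this subsection we add the following hypothesis to assumption \ref{assump}.

\begin{assump}\label{assump2}
For each $\alpha$, we have $N_\alpha=X_*(S_\alpha)$ and $\pi_2(X_\alpha)\otimes\bk=0$.
\end{assump}

If $\alpha\leq\beta$, then $S_\beta\subseteq S_\alpha$ by continuity. So $N_\beta\subseteq N_\alpha$, and $\beta$ is relevant whenever $\alpha$ is.

\begin{lem}\label{lem divisor}
Assume that $(X,t)$ is tame. Let $\alpha<\beta$, with $\alpha$ relevant, $d_\beta=d_\alpha+1$ and $S_\alpha\neq S_\beta$. Then there are $\lambda=(\alpha,\fll)$ and $\mu=(\beta,\fll')$ in $\Lambda$ such that $\IC_\lambda$ is a composition factor of $\Delta_\mu$.
\end{lem}

\begin{proof}
Let $h:\widetilde X\to\overline{X_\beta}$ be the normalization. It is finite, $T$-equivariant, and an isomorphism over $X_\beta$. The variety $\widetilde X$ is smooth in codimension one, and $h^{-1}(X_\alpha)$ has codimension one. So some $y\in h^{-1}(X_\alpha)$ has a polydisc neighborhood $W$ in which $W^\circ=W\cap X_\beta$ is the complement of a coordinate hyperplane. The connected group $S_\alpha$ preserves the finite fiber of $h$ through $y$, so it fixes $y$.

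Choose $\nu\in N_\alpha\setminus N_\beta$. For $y'\in W^\circ$ close to $y$, the loop $s\mapsto\nu(e^{2i\pi s})y'$ stays in $W^\circ$. Take $y'$ as base point, and let $\gamma\in\Pi_\beta$ be the image of a generator of $\pi_1(W^\circ)=\Z$. Then $\rho_\beta(\nu)=\gamma^w$ for some integer $w$, and $w\neq0$ because $\nu\notin N_\beta$.

We claim that the character $t$ of $Z_\beta$ is trivial on $Z_\beta\cap\langle\gamma\rangle$. Indeed, if $\rho_\beta(\nu')=\gamma^r$, then $w\nu'-r\nu\in N_\beta\subseteq N_\alpha$, so $w\nu'\in N_\alpha$. The sublattice $N_\alpha=X_*(S_\alpha)$ is saturated. Hence $\nu'\in N_\alpha$, and $t(\nu')=1$ since $\alpha$ is relevant.

Thus $t$ extends to a character of $Z_\beta\langle\gamma\rangle$ that is trivial on $\gamma$. Inducing it to $\Pi_\beta$ gives a $B_\beta$-module with a nonzero $\gamma$-fixed vector. As $B_\beta$ is semisimple, some simple summand $\fll'$ also has such a vector. Put $\mu=(\beta,\fll')$.

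The sheaf $\mathscr H^{-d_\beta}(\IC_\mu)$ is the underived direct image of $\fll'$. Since $h$ is finite, its stalk at $h(y)$ has the space of $\gamma$-invariants as a direct summand, and so is nonzero. The stalk of $\Delta_\mu$ at $h(y)$ is zero. Therefore some composition factor of $\ker(\Delta_\mu\to\IC_\mu)$ has $X_\alpha$ in its support. Its stratum $\alpha'$ satisfies $\alpha\leq\alpha'<\beta$, and $d_\beta=d_\alpha+1$ forces $\alpha'=\alpha$.
\end{proof}

\begin{thm}\label{thm criterion}
Under assumptions \ref{assump} and \ref{assump2}, the equivalent conditions of theorem \ref{thm dichotomy} hold if and only if, for every relevant $\alpha$,
\begin{enumerate}
\item[(i)] $|\Gamma_\alpha|$ is invertible in $\bk$, and
\item[(ii)] $S_\beta=S_\alpha$ for all $\beta\geq\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) and (ii). The union $V$ of the relevant strata is open, and no nonzero object of $\cC$ is supported on its complement. As $\cC$ is closed under subquotients in $\cP$, each of its objects is the intermediate extension of its restriction to $V$. Conversely, intermediate extension is fully faithful and preserves monodromy. So $\cC\cong\cC(V)$, which is the product of the categories $\cC(V')$ over the connected components $V'$ of $V$.

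By (ii), all the strata of $V'$ have the same torus $S_\alpha=S$. Then $T/S$ acts on $V'$, and $t$ descends to $X_*(T/S)=Y/X_*(S)$. Replacing $T$ by $T/S$ changes neither $\cC(V')$ nor the groups $\Gamma_\alpha$, and it makes each $N_\alpha$ zero. By lemma \ref{lem axioms} and proposition \ref{prop Ext2}, the category $\cC(V')$ is highest weight. Hence $\cC$ has finite global dimension.

Conversely, assume that $\cC$ has finite global dimension. Then (i) holds by theorem \ref{thm dichotomy}. Suppose that (ii) fails, and choose a counterexample $\alpha<\beta$ with $d_\beta-d_\alpha$ minimal. Since $j_\beta$ is affine, $\overline{X_\beta}\setminus X_\beta$ has pure codimension one in $\overline{X_\beta}$ \cite[Corollaire 21.12.7]{EGA}. So there is $\alpha'$ with $\alpha\leq\alpha'<\beta$ and $d_{\alpha'}=d_\beta-1$. If $\alpha'\neq\alpha$, then $(\alpha,\alpha')$ or $(\alpha',\beta)$ is a smaller counterexample. Hence $d_\beta=d_\alpha+1$.

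By lemma \ref{lem divisor} and proposition \ref{prop obstruction}, every homomorphism $Y\to\bk$ vanishing on $N_\beta$ vanishes on $N_\alpha$. This is impossible, because $N_\alpha/N_\beta$ is a nonzero direct summand of the lattice $Y/N_\beta$.
\end{proof}

\begin{cor}\label{cor cells}
Let $X$ be a stratified $T$-variety with strata $X_\alpha\cong\A^{n_\alpha}\times T/T_\alpha$, where $T$ acts on the second factor. Then $\mathrm P_\str(X,\bk)_{[\underline t]}$ is a highest weight category if and only if, for each $\alpha$ such that $t$ is trivial on $X_*(T_\alpha^\circ)$, the order of $T_\alpha/T_\alpha^\circ$ is invertible in $\bk$ and $\dim T_\beta=\dim T_\alpha$ for all $\beta\geq\alpha$. In that case one can take $\Lambda$, $\Delta_\lambda$ and $\nabla_\lambda$ as weight poset, standard and costandard objects. Otherwise the category has infinite global dimension.
\end{cor}

\begin{proof}
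The strata are affine and aspherical, and $S_\alpha=T_\alpha^\circ$. The homotopy sequence of $T\to T/T_\alpha$ gives $N_\alpha=X_*(T_\alpha^\circ)$ and $\Gamma_\alpha=T_\alpha/T_\alpha^\circ$. So theorems \ref{thm dichotomy} and \ref{thm criterion} apply.
\end{proof}

For $t=1$ the category is that of $T$-equivariant perverse sheaves, and every stratum is relevant. If $X$ is connected, the criterion then says that all orbits have the same dimension and that $\ell$ does not divide the number of components of any stabilizer.

\subsection{Examples}\label{ss examples}

\begin{ex}
Let $\C^*$ act on $\A^{n+1}\setminus\{0\}$ with positive weights $a_0,\dots,a_n$, and stratify by the position of the last nonzero coordinate. Then $N_i=0$ and $\Gamma_i=\Z/a_i\Z$. By theorem \ref{thm criterion}, for any $t$ the category is highest weight if and only if $a_0\cdots a_n$ is invertible in $\bk$.
\end{ex}

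\begin{ex}
Let $G$ be semisimple and simply connected, with Borel subgroup $B=TU$. Let $X$ be the affine closure of $G/U$, with the right action of $T$ and the stratification by $B\times T$-orbits. It is the union of the varieties $G/[P_I,P_I]$, where $P_I$ runs over the standard parabolic subgroups. The strata have the form $\A^n\times T/T_I$, where $T_I$ is the subtorus generated by the simple coroots in $I$. By corollary \ref{cor cells}, the category is highest weight if and only if $t$ is nontrivial on every simple coroot.
\end{ex}

\begin{ex}
Let $T\times T$ act on $G/U$ by $(s,s')\cdot gU=sgs'^{-1}U$, and take the Bruhat stratification. Then $\Gamma_w=\{1\}$, and $N_w$ is the graph of $w^{-1}$ on $X_*(T)$. So assumption \ref{assump} holds, although assumption \ref{assump2} does not.

Let $\ell\neq2$, and suppose that $\cC$ has finite global dimension. If $\IC_v$ occurs in $\Delta_w$ or $\nabla_w$, proposition \ref{prop obstruction} shows that $v$ and $w$ agree on $X_*(T)\otimes\bk$. Then $v=w$, since a finite subgroup of $GL_r(\Z)$ injects into $GL_r(\bk)$ by Minkowski's lemma. Hence $\Delta_w=\IC_w=\nabla_w$ for all relevant $w$, and all $\Ext^1$ groups between simple objects vanish. So for every two-sided monodromy, the category is either semisimple or of infinite global dimension.
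\end{ex}

\begin{ex}\label{ex Hirzebruch}
Let $T=\{1\}$, and stratify the Hirzebruch surface $\mathbb F_d$ by a section of self-intersection $-d$ and its complement. Both strata have the homotopy type of a $2$-sphere, and assumption \ref{assump} holds. The punctured normal bundle of the section has fundamental group $\Z/d\Z$, generated by the fiber. Verdier's gluing \cite{Ve2} identifies $\cC$ with the category of pairs of linear maps $u:V_1\to V_0$, $v:V_0\to V_1$ such that $vu=0$ and $(1+uv)^d=1$. The second relation amounts to $d\cdot uv=0$.

If $d=0$ in $\bk$, this is the highest weight category of perverse sheaves on $\mathbb P^1=\A^1\sqcup\{\infty\}$. Otherwise the algebra is self-injective and not semisimple, so its global dimension is infinite. Both alternatives of theorem \ref{thm dichotomy} thus occur with the same homotopy types of strata.
\end{ex}

\end{document}
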